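# Chains with Jokers at the ends: a direct proof of Powell's classification of $\mathcal A(1)$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell classified the finite $\mathcal A(1)$-modules that are $Q_0$-acyclic and have two-dimensional $Q_1$-homology. We prove his theorem by constructing a basis of any such reduced module. The construction uses only the defining relations of $\mathcal A(1)$ and long exact homology sequences. It treats all cases at once, and it also proves Yu's classification of the modules with one-dimensional $Q_1$-homology. We include a short proof of Powell's structure theorem for bounded-below modules, although the classification no longer depends on it.

## 1. Introduction

### Notation

Modules are graded over $\mathbb F=\mathbb F_2$, and elements are homogeneous. Put $a=Sq^1=Q_0$, $b=Sq^2$ and $q=Q_1=ab+ba$. The algebra $A=\mathcal A(1)$ is defined by $a^2=0$ and $b^2=aba$. These relations give

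$$ab^2=b^2a=0,\qquad abab=baba=b^3,\qquad aq=qa=b^2,\qquad bq=qb=bab,$$

which we use without comment. Let $E=E(1)$ be the exterior subalgebra on $a$ and $q$.

An $A$-module is *reduced* if $b^3$ kills it, and an $E$-module is reduced if $aq$ kills it. A module $M$ is *$a$-acyclic* if $\ker a=aM$. We write $H(M)=\ker q/qM$ for its $Q_1$-homology.

Stable isomorphism is written $\simeq$, and $\Omega M$ is the kernel of a free cover of $M$. We use two standard facts, which are needed only to pass to and from the stable language of Powell's statement.

- **(F1)** A bounded-below module $M$ over $A$ or $E$ is the direct sum of a free module and a reduced module $M^{\rm red}$. Two such modules are stably isomorphic if and only if their reduced parts are isomorphic. A tensor product with a free module is free. See [M, Chapters 12–14] or [B, §2].
- **(F2)** The Joker $J=\Sigma^{-2}A/A\,ab$ satisfies $J\otimes J\simeq\mathbb F$ [AP].

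Put $\Theta M=(\Sigma^{-3}\Omega M)^{\rm red}$ and $M^{\le n}=M/M^{>n}$. Let $Z$ be the module with basis $y,ay$ in degrees $-1,0$. Let $P_0=H^*(\mathbb RP_{-1}^\infty)$. It has basis $z^n$ for $n\ge -1$, with $az^n=nz^{n+1}$ and $bz^n=\binom n2z^{n+2}$.

### The theorem

**Theorem A** (Powell [P, Theorem 6.12]). *Let $M$ be a finite, reduced, $a$-acyclic $A$-module. Suppose that $H(M)$ is two-dimensional and concentrated in degrees $0$ and $2s-3$, where $s\geq1$ is the dimension of the socle of $(M|_E)^{\rm red}$.*

1. *If $s=1$, then $M\simeq\Theta^kZ$ for a unique $k\in\{0,1,2,3\}$.*
2. *If $s\ge2$, then $M\simeq J^{\otimes\varepsilon}\otimes(\Theta^kP_0)^{\le 2s-2}$ for unique $\varepsilon\in\{0,1\}$ and $k\in\{0,1,2,3\}$.*

### Previous work

Yu [Y] proved that the reduced, bounded-below, $a$-acyclic modules with $H(M)=\mathbb F$ in degree $0$ are the four modules $\Theta^kP_0$. Bruner [B, §7] and Powell [P, §4] gave simpler proofs.

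Powell's proof of Theorem A starts from a structure theorem [P, Theorem 3.5] that embeds a small invertible module in $M$ or in $J\otimes M$. He then attaches an infinite module to kill one homology class, applies the dual of Yu's theorem, and recovers $M$ by truncation and duality. The cases $s=1$ and $s=2$ need separate arguments. The proof also relies on the Adams–Margolis criterion for stable isomorphism and on Bruner's description of the modules $\Theta^kP_0$. It is the simplest earlier proof of Theorem A that I know.

There are more general approaches with heavier machinery. Crawley-Boevey [CB] classified the finite-dimensional modules over semidihedral algebras, which include the ungraded algebra $A$. Ricka [R] studies lifts of $E$-modules to $A$ by a descent spectral sequence. Adamyk [Ad] reports work in progress of Hebestreit and Stolz on the modules of Theorem A; I have not seen that work.

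### What is new

The new contribution is the direct proof of the normal form in Theorem 2. The list of modules is known, and Powell already draws them as chains with Jokers attached [P, §§6–7].

We replace $H(M)$ by an invariant $G(M)$ that has dimension at most one in each even degree and vanishes in odd degrees. This determines a basis of $M$ one vector at a time. The argument is the same for all $1\le s\le\infty$, and $s=\infty$ gives Yu's theorem. It does not use the structure theorem, the killing construction, duality or the Adams–Margolis criterion.

Sections 2–4 prove the normal form, and Section 5 matches it with the list in Theorem A. Section 6 is independent of these and proves the structure theorem, the other principal algebraic result of [P].

## 2. The invariant

For a module $M$ put

$$C=\ker a\cap\ker q=\ker a\cap\ker ab,\qquad B=aqM=b^2M=abaM,\qquad G(M)=C/B.$$

The functor $G$ is additive and depends only on the $E$-module structure. It vanishes on free $E$-modules, and on a reduced $E$-module it is the socle. Hence $G(M)$ is isomorphic to the socle of $(M|_E)^{\rm red}$.

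If $M$ is $a$-acyclic, then $G(M)$ is the $q$-homology of $K=\ker a=aM$. This has two consequences.

First, $M\mapsto K$ is exact on short exact sequences of $a$-acyclic modules, because $\ker a$ is left exact and $aM$ preserves surjections. Such a sequence therefore gives a long exact sequence in $G$. Its connecting map has degree $3$ and is given by

$$\partial[ay]=[qa\tilde y]=[b^2\tilde y],\qquad\text{where $\tilde y$ lifts $y$.}\tag{1}$$

Second, the sequence of $q$-complexes $0\to K\to M\xrightarrow{a}K\to0$ has a connecting map of degree $2$,

$$t:G(M)\to G(M),\qquad t[ay]=[qy].$$

It gives exact sequences

$$0\to(\operatorname{coker}t)^n\to H^n(M)\to(\ker t)^{n+1}\to0.\tag{2}$$

**Definition.** Let $1\le s\le\infty$. A module has *type $s$* if it is bounded below and $a$-acyclic, and $G(M)\cong\mathbb F[t]/(t^s)$ with generator $g_0$ in degree $0$. Here $t^\infty=0$. We write $g_i=t^ig_0$, which has degree $2i$.

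**Lemma 1.** *A module as in Theorem A has type $s$. A bounded-below $a$-acyclic module has type $\infty$ if and only if $H(M)=\mathbb F$ in degree $0$.*

*Proof.* In Theorem A we have $\dim G(M)=s<\infty$. So $\ker t$ and $\operatorname{coker}t$ have equal dimension, which is $1$ by (2). Hence $G(M)\cong\mathbb F[t]/(t^s)$, with generator in some degree $e$. By (2), $H(M)$ lies in degrees $e$ and $e+2s-3$. The sum of these degrees is $2s-3$ by hypothesis, so $e=0$.

Suppose that $H(M)=\mathbb F$ in degree $0$. Then $G(M)$ is nonzero and bounded below, so $\operatorname{coker}t\ne0$. Now (2) gives $\operatorname{coker}t=\mathbb F$ in degree $0$ and $\ker t=0$, so $G(M)\cong\mathbb F[t]$. The converse is immediate from (2). ∎

## 3. The models

Fix $1\le s\le\infty$ and $\tau\in\{0,1\}$, with $\tau=0$ if $s=1$. For $0\le i<s$, take basis vectors $y_i$ and $x_i=ay_i$ of degrees $2i-1$ and $2i$. For $0\le i<s-1$, let $b$ act along the *link*

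$$y_i\mapsto y_{i+1}\quad\text{if $i+\tau$ is even},\qquad x_i\mapsto x_{i+1}\quad\text{if $i+\tau$ is odd}.$$

For $s=4$ and $\tau=0$ the picture is as follows, with $a$ vertical and $b$ horizontal.

$$\begin{array}{ccccccc}
x_0&&x_1&\to&x_2&&x_3\\
\uparrow&&\uparrow&&\uparrow&&\uparrow\\
y_0&\to&y_1&&y_2&\to&y_3
\end{array}$$

The links are disjoint. Call $x_i$ or $y_i$ *loose* if it lies on no link. For finite $s$ there are two loose vectors, of indices $0$ and $s-1$. For $s=\infty$ there is one, of index $0$.

Let $S$ be a set of loose vectors. For each $u\in S$, adjoin four basis vectors

$$m_u,\quad am_u,\quad bam_u,\quad abam_u,\qquad |m_u|=|u|-2.$$

Let $a$ and $b$ act as these names indicate, and put

$$bm_u=u,\qquad bu=abam_u.$$

Thus $u$ becomes the middle class of a Joker. All other values of $a$ and $b$ on basis vectors are zero. Call the result $W=W(s,\tau,S)$.

We have $a^2=0$. Both $b^2$ and $aba$ send $m_u$ to $abam_u$ and kill every other basis vector. So $W$ is a reduced $A$-module. It is $a$-acyclic because $a$ pairs off its basis.

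The space $B$ is spanned by the $abam_u$, and $C$ is spanned by these and the $x_i$. For $i<s-1$ we have $qy_i=aby_i+bx_i\equiv x_{i+1}\pmod B$. Hence $W$ has type $s$, with $g_i=[x_i]$.

The models are pairwise non-isomorphic. Indeed, $\tau=1$ exactly when $bC^0\not\subset B$, and the degrees of $B$ determine $S$. There are four models for $s=1$, eight for each finite $s\geq 2$, and four for $s=\infty$.

## 4. The normal form

**Theorem 2.** *Every reduced module $M$ of type $s$, where $1\le s\le\infty$, is isomorphic to exactly one $W(s,\tau,S)$.*

*Proof.* Since $M$ is reduced, $aB=bB=0$ and $abM\subset C$. Moreover, if $x=ay\in C$, then

$$b^2x=b^2y=0,\qquad bx\in C,\qquad aby\in C,\qquad [bx]+[aby]=t[x].\tag{3}$$

**Step 1: the chain.** We choose $y_i$ inductively so that $x_i=ay_i$ represents $g_i$. Start with any such $y_0$.

Let $i<s-1$. Since $G^{2i+2}=\{0,g_{i+1}\}$, equation (3) shows that one of $bx_i$ and $aby_i$ represents $g_{i+1}$ and the other lies in $B$.

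- If $bx_i$ represents $g_{i+1}$, put $x_{i+1}=bx_i$ and choose $y_{i+1}$ with $ay_{i+1}=x_{i+1}$.
- Otherwise put $y_{i+1}=by_i$.

Each step creates a link. By (3), $b$ kills the end of a link, so that vector cannot start the next link. The links therefore alternate between the two rows, as in Section 3, for some $\tau$.

**Step 2: we can arrange that $bu\in B$ for each loose vector $u$.** If $x_i$ is loose, then $bx_i\in B$. If $y_i$ is loose, then $aby_i\in B$. Both statements follow from Step 1 when $i<s-1$, and from $G^{2s}=0$ when $i=s-1$.

For a loose $y_i$, write $aby_i=abaw$ and replace $y_i$ by $y_i+aw$. This changes neither $x_i$ nor any link. Now $aby_i=0$, so $by_i\in C$. This element has odd degree, so it lies in $B$.

**Step 3: if $u$ is loose and $bu\ne0$, then $u\in bM$.** Let $n=|u|$, and put

$$N=\{v\in M^n: abv=b^2v=0\},\qquad D=(baM+b^2M)^n.$$

Then $bD=0$, so $D\subset N$. Consider the sequence

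$$G^n\longrightarrow N/D\longrightarrow G^{n+1},$$

where the first map is induced by inclusion and the second is $v\mapsto[av]$. It is exact in the middle: if $v\in N$ and $av=abaw$, then $v+baw\in C$. One of $n$ and $n+1$ is odd, so $\dim N/D\le1$.

Since $bu\in B$, we have $u\in N$. Since $bu\neq0$, it follows that $N=D\oplus\mathbb Fu$ and that the kernel of $b$ on $N$ is $D$.

Write $bu=b^2m$. Then $b$ kills $u+bm$, so this element lies in $N$, and hence in $D$. As $D\subset bM$, we obtain $u\in bM$.

**Step 4: the isomorphism.** Let $S$ be the set of loose $u$ with $bu\ne0$. For each $u\in S$, choose $m_u\in M$ with $bm_u=u$. Define $f:W(s,\tau,S)\to M$ by sending each basis vector to the element of the same name.

The map $f$ is $A$-linear. Indeed, $bu=b^2m_u=abam_u$, and the remaining relations on the adjoined vectors follow from $a^2=b^2a=b^3=0$ on $M$. By construction, $G(f)$ is an isomorphism.

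Suppose that $\ker f\ne0$. The augmentation ideal of $A$ is nilpotent, so $\ker f$ contains a nonzero element killed by $a$ and $b$. This element lies in $C(W)$, and hence in $B(W)$ because $G(f)$ is injective. The vectors $abam_u$ have distinct degrees, so it is one of them. But $f(abam_u)=bu\ne0$. Thus $f$ is injective.

The cokernel $M'$ is reduced and bounded below. The long exact sequences for $a$-homology and for $G$ show that $M'$ is $a$-acyclic and that $G(M')=0$.

Suppose that $v\neq0$ has the lowest degree $d$ in $M'$. Then $C(M')=b^2M'$ vanishes in degrees below $d+4$. Since $abv\in C(M')$, we get $abv=0$. Then $bv\in C(M')$, so $bv=0$. Then $av\in C(M')$, so $av=0$. Hence $v\in aM'$, which contradicts the minimality of $d$. So $M'=0$. ∎

## 5. Proof of Theorem A

By Lemma 1 and Theorem 2, it remains to identify the models with the modules in Theorem A.

For the sequence $0\to\Omega M\to F\to M\to0$ of a free cover, both $G(F)$ and $H(F)$ vanish. So if $M$ is bounded below and $a$-acyclic, then so is $\Theta M$, and $G(\Theta M)\cong G(M)$ and $H(\Theta M)\cong H(M)$ as graded vector spaces. In particular, $\Theta$ preserves types $1$ and $\infty$.

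In a model $W$, the operators $a$ and $b$ send basis vectors to basis vectors or to zero. Also $B\subset bW\cap abW$. Therefore

$$\begin{aligned}
g_i\text{ has a representative in }bW&\iff x_i\text{ ends a link or lies in }S,\\
g_i\text{ has a representative in }abW&\iff y_i\text{ ends a link or lies in }S.
\end{aligned}\tag{4}$$

A projection $M\to M^{\rm red}$ induces an isomorphism on $G$. Representatives of the forms used below therefore pass to reduced parts.

### Type $1$

For a finite module, put $\chi(M)=\sum_n\zeta^n\dim M^n$, where $\zeta=\sqrt{-1}$. Since $\chi(A)=(1+\zeta)(1+\zeta^2)(1+\zeta^3)=0$, we have

$$\chi(\Theta M)=-\zeta^{-3}\chi(M)=-\zeta\,\chi(M).$$

As $\chi(Z)=1-\zeta\ne0$, the modules $Z,\Theta Z,\Theta^2Z,\Theta^3Z$ are pairwise non-isomorphic. They have type $1$, so they are the four models. This proves part 1.

### Type $\infty$

Consider the following properties of a module $M$ of type $\infty$.

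- $(\mathrm R_0)$: $g_0=[ay]$ for some $y$ with $bay=0$.
- $(\mathrm R_1)$: $g_0=[ay]$ for some $y$ with $by=0$.
- $(\mathrm R_2)$: $g_0$ has a representative in $bM$.
- $(\mathrm R_3)$: $g_0$ has a representative in $abM$.

If $M$ satisfies $(\mathrm R_k)$ with $k\le2$, then $\Theta M$ satisfies $(\mathrm R_{k+1})$. To see this, write the given representative as $ay$, and let tildes denote lifts to the free cover. By (1), the generator of $G(\Omega M)$ is $[b^2\tilde y]$.

- If $bay=0$, then $w=ba\tilde y$ lies in $\Omega M$, with $aw=b^2\tilde y$ and $bw=0$.
- If $by=0$, then $w=b\tilde y$ lies in $\Omega M$, with $bw=b^2\tilde y$.
- If $ay=bm$, then $w=a\tilde y+b\tilde m$ lies in $\Omega M$, with $abw=b^2\tilde y$.

The module $P_0=W(\infty,0,\emptyset)$ satisfies $(\mathrm R_0)$, so $\Theta^kP_0$ satisfies $(\mathrm R_k)$.

The only model satisfying $(\mathrm R_1)$ is $W(\infty,1,\emptyset)$, because $b$ is injective in degree $-1$ in the other three. By (4), property $(\mathrm R_2)$ means $x_0\in S$, and $(\mathrm R_3)$ means $y_0\in S$. Thus

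$$\Theta P_0\cong W(\infty,1,\emptyset),\qquad\Theta^2P_0\cong W(\infty,0,\{x_0\}),\qquad\Theta^3P_0\cong W(\infty,1,\{y_0\}).$$

Together with Lemma 1 and Theorem 2, this proves Yu's theorem.

### Type $s$, for $2\le s<\infty$

A Joker attached at index $0$ lies in degrees at most $2\le 2s-2$. Hence $W(\infty,\tau,S)^{\le2s-2}=W(s,\tau,S)$. The four truncations $(\Theta^kP_0)^{\le2s-2}$ are therefore the four models whose upper loose vector is not in $S$.

Let $W$ be one of these, and let $j$ generate $J$. As an $E$-module, $J$ is the direct sum of the trivial module $\mathbb F\,bj$ and the free module $Ej$. So $J\otimes W$ is the direct sum of $bj\otimes W$ and a free $E$-module. It therefore has type $s$, with $g_i=[bj\otimes x_i]$.

Put $x=x_{s-1}$ and $y=y_{s-1}$. For degree reasons, $bx=by=0$. The Cartan formula and $abj=0$ give

$$b(j\otimes x)=bj\otimes x,\qquad ab(j\otimes y)=a(bj\otimes y+aj\otimes x)=bj\otimes x.$$

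Apply (4) to the model isomorphic to $(J\otimes W)^{\rm red}$. Each of its vectors $x_{s-1}$ and $y_{s-1}$ ends a link or lies in $S$. So its upper loose vector lies in $S$.

By (F2), tensoring with $J$ is injective on stable isomorphism classes. The four modules $J\otimes(\Theta^kP_0)^{\le2s-2}$ therefore give the remaining four models, each exactly once. This proves part 2. ∎

## 6. The structure theorem

We now prove Powell's structure theorem. The argument in this section is a condensed form of his calculation.

Four cyclic modules occur.

| $r$ | basis of $A/Ar$ | basis of the socle | name |
|---|---|---|---|
| $b^3$ | $1,a,b,ab,ba,b^2,bab$ | $b^2,\ bab$ | $\Sigma^{-3}A/Ar=\Sigma^3\Omega^{-1}\mathbb F$ |
| $ab$ | $1,a,b,ba,b^2$ | $b^2$ | $\Sigma^{-2}A/Ar=J$ |
| $b$ | $1,a,ba$ | $ba$ | $\Sigma^{-1}A/Ar=\Sigma^3\Omega^{-1}J$ |
| $ba$ | $1,a,b,ab,bab$ | $a,\ bab$ | $\Sigma^{-1}A/Ar=\Sigma^6\Omega^{-2}J$ |

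The names follow from $A\,b^3\cong\Sigma^6\mathbb F$, $A\,b\cong\Sigma^2A/A\,ab$ and $A\,ba\cong\Sigma^3A/A\,b$.

A subspace $U\subset M^d$ killed by $r$ gives a canonical map $U\otimes\Sigma^dA/Ar\to M$, sending $u\otimes c$ to $cu$. In the source, $U$ is placed in degree $0$. Injectivity can be tested on the socle, whose basis elements have distinct degrees. So this map is injective if and only if each listed socle element acts injectively on $U$. We call this the *socle test*.

**Theorem B** (Powell [P, Theorem 3.5]). *Let $M$ be reduced and bounded below, with no $Q_0$- or $Q_1$-homology in negative degrees. Then $M=M^{\ge-3}$. Suppose that $M\neq0$, let $d$ be its lowest degree, and put $L=M^d$.*

1. *If $d=-3$, then $L\otimes\Sigma^3\Omega^{-1}\mathbb F\to M$ is injective, and $ab$ induces an injection $L\to H^0(M)$.*
2. *If $d=-2$, put $V=L\cap\ker ab$. Then $V\otimes J\to M$ is injective, $b$ induces an injection $V\to H^0(M)$, and $abL$ embeds in $H^1(M)$. In particular, $V=L$ if $H^1(M)=0$.*
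3. *If $d=-1$, put $X=L\cap\ker b$ and $Y=L\cap\ker b^2$.*
   - *(a) The space $aY$ embeds in $H^0(M)$.*
   - *(b) On $X$, the operator $q=ba$ is injective, and $X\otimes\Sigma^3\Omega^{-1}J\to M$ is injective.*
   - *(c) If $X=0$ and $H^1(M)=0$, then $bab$ is injective on $L$. If also $H^2(M)=0$, then $Y=L$ and there is an injection $L\otimes\Sigma^6\Omega^{-2}J\to M$. It restricts to an injection $L\otimes\mathbb F\to M$.*

*Proof.* We may assume $d\le-1$. There are no $a$-boundaries in degree $d$, so $a$ is injective on $L$. There are no $q$-boundaries below degree $d+3$, so

$$H^n(M)=M^n\cap\ker q\qquad\text{for }n\le d+2.\tag{5}$$

Since $b^3=0$ on $M$, the operator $q$ kills $abL$ and $baL$.

Suppose $d\le-2$. By (5), $b^2=qa$ is injective on $L$. If $abv=qw$ with $v,w\in L$, then applying $a$ gives $b^2w=0$, so $w=0$. Thus $abL$ embeds in $H^{d+3}(M)$.

If $d\le-3$, then $b$ is injective on $L$ because $b^2$ is, and (5) shows that $bab=qb$ is injective on $L$. Hence $L\cong abL$ embeds in $H^{d+3}(M)$, which forces $d=-3$. The socle test completes part 1.

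If $d=-2$, then $b$ is injective on $V$ and $qbV=babV=0$. Now (5) and the socle test complete part 2.

Let $d=-1$. Part (a) follows from $qaY=b^2Y=0$ and (5). Part (b) follows from (5) and the socle test.

In (c), $b$ is injective on $L$ and $q$ is injective on $M^1$, so $bab=qb$ is injective on $L$. If $H^2(M)=0$, then for each $v\in L$ there is $w\in L$ with $bav=qw$. Applying $b$ gives $babw=0$, so $w=0$. Hence $baL=0$, and so $Y=L$. The socle test gives the injection, and $aL$ is the required trivial submodule. ∎
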